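# INFINITELY MANY PENCILS OF COMPLEX LINES TEST HOLOMORPHIC EXTENDIBILITY, EXCEPT ON THE BALL

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $D\subset\mathbb C^2$ be a bounded domain with connected boundary of class $C^2$ and let $f\in C(bD)$. Suppose that there are infinitely many points $a$ such that $f$ extends holomorphically along every complex line through $a$. If $D$ is a ball, it is known that $f$ need not extend holomorphically through $D$. We prove that, up to complex affine maps, the ball is the only domain on which this can happen. The points may lie anywhere and no convexity is assumed. No fixed finite number of points has the same property.

## 1. Introduction and the main result

In Sections 1–8, $D\subset\mathbb C^2$ is a bounded domain whose boundary $bD$ is connected and of class $C^2$. We call $D$ a *ball* if it is the image of the unit ball $B$ under an invertible complex affine map.

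A function $f\in C(bD)$ *extends holomorphically along* a complex line $L$ if some continuous function on $L\cap\overline D$ is holomorphic on $L\cap D$ and equals $f$ on $L\cap bD$. Let $\mathcal E(f)$ be the set of all points $a$ of the projective plane $\mathbb P^2$ such that $f$ extends holomorphically along every line through $a$. For $a$ at infinity these lines are parallel. We call $E\subset\mathbb P^2$ a *test set* for $C(bD)$ if every $f$ with $E\subset\mathcal E(f)$ extends holomorphically through $D$.

**QUESTION 1.1** *Which small sets are test sets on a general domain?*

The family of all lines suffices [AV, S], and so do the lines through an open set [AS] or through a germ of a generic manifold [KM1]. Families with centres on a complex hypersurface are studied in [KMK]. Dinh [D] treated $C^1$ functions and families of lines of real codimension one, assuming that the sections of $bD$ are far from real analytic.

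Much more is known for the ball. Two points of $B$ suffice for real analytic functions [A] and for $C^\infty$ functions [G1]. Three points of $B$ not on a complex line suffice for continuous functions [B, G2]. See [BP] for exterior points and [La, KM2] for some other special domains. On the other hand, the ball has large sets that are not test sets.

**EXAMPLE 1.1** [G1] The function $f=z^{k+2}/\bar z$ is of class $C^k$ on $bB$ and does not extend through $B$, yet $\mathcal E(f)$ contains the whole disc $B\cap\{z=0\}$.

In [G1, Section 10] Globevnik asked what happens on other domains, and he expected such examples to be exceptional. For infinite sets we show that the ball is the only exception.

**THEOREM 1.1** *If $D$ is not a ball, then every infinite set $E\subset\mathbb P^2$ is a test set for $C(bD)$.*

Equivalently, on such a domain a continuous function that does not extend through $D$ extends along only finitely many pencils. Since $\mathbb P^2$ is compact, this follows from our main result.

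**THEOREM 1.2** *Suppose that $f\in C(bD)$ does not extend holomorphically through $D$, and let $a$ be an accumulation point of $\mathcal E(f)$.*

*(A) The point $a$ lies in $\overline D$.*

*(B) If $a\in D$, then $D$ is a ball.*

*(C) If $a\in bD$, then $D$ is a ball.*

Together with Example 1.1 and [B, G1, G2], this answers Question 1.1 for infinite subsets of $D$.

**COROLLARY 1.3** *An infinite set $E\subset D$ fails to be a test set for $C(bD)$ if and only if $D$ is a ball and $E$ lies on a complex line. It is always a test set for $C^\infty$ functions.*

In Theorem 1.1, "infinite" cannot be replaced by any finite number, even on a fixed domain.

**EXAMPLE 1.2** Let $0<\varepsilon<1$ and $D=\{|z|^2+|w|^2+2\varepsilon\operatorname{Re}zw<1\}$. This real ellipsoid is not a ball. Put $X=\bar z+w/\varepsilon$ and $Y=\bar w+z/\varepsilon$. Then $bD$ is given by $\varepsilon XY=1+(1/\varepsilon-\varepsilon)zw$.

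Let $f=X^N+Y^N$. If $\omega^N=1$, then $f$ is a polynomial in $XY$ and $X+\omega Y$, and $X+\omega Y$ is holomorphic on each line $z+\bar\omega w=\text{const}$. So $\mathcal E(f)$ has at least $N$ points. The tangential Cauchy–Riemann operator $X\partial_{\bar z}-Y\partial_{\bar w}$ takes $f$ to $N(X^N-Y^N)$, which is not zero at $(1,0)$. So $f$ does not extend through $D$.

**REMARK** Theorem 1.1 says nothing about a prescribed finite set, so it does not decide the conjecture on two points in [G1]. In higher dimensions we obtain only the consequences given in Section 9.

Several ideas in the proof have earlier sources.

- Integrals of Bochner–Martinelli type are used as analytic functions of the centre in [KM1].
- Dinh [D] observed that a non-CR function imposes an analytic condition on the sections of $D$.
- The Neumann series in Section 5 is modelled on Cohen's proof [C] of Wermer's maximality theorem.
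- Equations (6.1) and (7.1) are forms of John's equation [J] and of the shock wave equation used in [DH].

## 2. Passing from the function to a distribution

Write $M=bD$ and $D'=\mathbb C^2\setminus\overline D$. Both $D$ and $D'$ are connected, and they remain so after finitely many complex lines are removed. Given $f\in C(M)$, put
$$S(g)=\int_M f\,dg\wedge dz\wedge dw\qquad(g\in C^1(M)),$$
and let $K\subset M$ be the support of $S$. Thus $M\setminus K$ is the largest open set on which $f$ is a CR function. By Bochner's theorem for continuous functions [K, §7], $f$ extends through $D$ if and only if $K$ is empty.

When working with the lines through a point $b$, we use affine coordinates $(z,w)$ with origin at $b$, and we write
$$t=w/z,\qquad L_t=\{w=tz\},\qquad \Omega_t=\{z:(z,tz)\in D\}.$$
The letter $\phi$ always denotes a function in $C_c^\infty(\mathbb C)$, evaluated at $t$. A line is *regular* if it is transversal to $M$. By Sard's theorem, almost every $L_t$ is regular.

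Suppose that $g$, as a function of $(z,t)$, is holomorphic in $z$ near $M$ and vanishes for large $|t|$. Then $dg\wedge dz\wedge dw=z\,g_{\bar t}\,d\bar t\wedge dz\wedge dt$, so
$$S(g)=c_0\int_{\mathbb C}\Big(\int_{b\Omega_t}f\,z\,g_{\bar t}\,dz\Big)dA(t)\tag{2.1}$$
with an absolute constant $c_0\ne0$.

Call $H(z,t)$ *admissible* if it is smooth near $\{(z,t):(z,tz)\in\overline D\}$, holomorphic in $z$, and zero for large $|t|$. If $k>j$, the function $z^k\bar z^{-j}H$, set equal to $0$ where $z=0$, is of class $C^{k-j-1}$ in $(z,w)$ near $\overline D$. If $b\in\mathcal E(f)$, then (2.1) and Cauchy's theorem give
$$S(z^kH)=0\qquad(k\ge2,\ H\text{ admissible}).\tag{2.2}$$
We call $b$ a *weak centre* if $\int_{b\Omega_t}fz^k\,dz=0$ for all $k\ge0$ and almost all $t$. At a weak centre, (2.2) holds for $H=\phi$.

**PROPOSITION 2.1** *For every complex line $\Lambda$, the set $K\setminus\Lambda$ is dense in $K$.*

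**Proof.** Let $\Lambda=\{z=0\}$, and let $g$ be a smooth function whose support meets $K$ only in $\Lambda$. Let $\eta$ be smooth, supported in the unit disc, and equal to $1$ near $0$. Then $S(g)=S(g\,\eta(z/\delta))$, so as $\delta\to0$,
$$|S(g)|\le o(1)+C\delta^{-1}\int_{M\cap\{|z|<\delta\}}|dz\wedge d\bar z\wedge dw|.$$
The set $M\cap\{|z|<\delta\}$ has area $O(\delta)$. On the part of $M$ where the density of the form is at least $\varepsilon$, the function $z$ is a submersion, so this part contributes $O(\delta^2)$ to the integral. Hence $|S(g)|\le C'\varepsilon$ for every $\varepsilon>0$. ∎

**PROPOSITION 2.2** *Let $b\in\mathcal E(f)$, let $L$ be a line through $b$, and let $J\subset L\cap M$ be an open arc along which $L$ is transversal to $M$. Then $J\setminus\{b\}$ either lies in $K$ or misses $K$.*

**Proof.** Let $L=L_0$, and let $F(z,t)$ be the extension of $f$ along $L_t$. It is bounded, and for almost every $t$ it is given by the Cauchy integral.

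Suppose that $(z_0,0)\in J\setminus K$ with $z_0\ne0$. If $\phi$ is supported near $0$, then $S(z^2\phi/(z-c))$ is holomorphic for $c$ in a fixed disc about $z_0$. By (2.2) it vanishes on a smaller disc lying on the exterior side of $J$, hence it vanishes identically. On a smaller disc lying on the interior side, it is by (2.1) a nonzero multiple of $c^3\int\phi_{\bar t}F(c,t)\,dA(t)$.

So the distribution $F_{\bar t}$ vanishes for $c$ in that disc and $t$ near $0$. As it is holomorphic in $z$, it vanishes on a one-sided neighbourhood of $J$. There $F$ is a bounded holomorphic function with boundary values $f$, so $f$ is CR near $J\setminus\{b\}$. ∎

## 3. Reduction to a problem on single lines

Write $\Theta=z/\bar z$. The first lemma says that at an accumulation point the test functions in (2.2) may be multiplied by all powers of $\Theta$.

**LEMMA 3.1** *Let $a_i\to a$ in $\mathbb C^2$, with $a_i\ne a$. Suppose that in coordinates with origin at $a$ we have $a_i/|a_i|\to(0,1)$. If the $a_i$ lie in $\mathcal E(f)$, then*
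$$S(z^3\Theta^jH)=0\qquad(j\ge0)\tag{3.1}$$
*for all admissible $H$. If the $a_i$ are weak centres, then (3.1) holds for $H=z^l\phi$, $l\ge0$.*

Denote by $\Lambda$ the limit of the lines joining $a$ to $a_i$. Away from $\Lambda$, a linear change of coordinates multiplies $z$ by a smooth nonvanishing function of $t$. So (3.1) holds in any coordinates with origin at $a$, provided that $H$ is supported near a line $L_{t_0}\ne\Lambda$.

If $a\in M$, we always choose coordinates with $T_aM=\{\operatorname{Im}z=0\}$. Then $\Theta\to1$ as $z\to0$ on $M$ with $t$ bounded, and we put $\Theta(0)=1$.

Fix a line $L_{t_0}\neq\Lambda$. In the first case of Lemma 3.1, let $\mathcal O$ be the algebra of functions of $z$ holomorphic near $\{z:(z,t_0z)\in\overline D\}$. In the second case, let $\mathcal O$ be the algebra of polynomials.

**LEMMA 3.2** *Let $\chi\in\mathcal O$ take only the values $0$ and $1$, and put $Y=\{z:(z,t_0z)\in K,\ \chi(z)=1\}$. If $1/\Theta$ is a uniform limit on $Y$ of polynomials in $\Theta$ with coefficients in $\mathcal O$, then $Y\subset\{0\}$. In particular, $Y$ is empty if $0\notin Y$ and $1/z$ is a uniform limit on $Y$ of functions in $\mathcal O$.*

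These lemmas give part (A) of Theorem 1.2 at once. Suppose that $a\notin\overline D$. If $a$ is at infinity, apply a projective transformation that sends to infinity a line missing both $\overline D$ and $a$. So we may assume that $a\in D'$. Choose $a_i\in\mathcal E(f)$ as in Lemma 3.1. On every line $L\ne\Lambda$ through $a$ we have $1/z\in\mathcal O$, so $K$ misses $L$. Hence $K\subset\Lambda$, and $K$ is empty by Proposition 2.1. This contradicts the assumption on $f$.

We prove the two lemmas in Sections 4 and 5, part (B) in Sections 6 and 7, and part (C) in Section 8.

## 4. Proof of Lemma 3.1

Let $\mathcal H$ be the class of admissible functions in the first case, and the class of functions $\phi$ in the second. We prove by induction on $d\ge0$ that
$$S(z^k\bar z^{-d}H)=0\qquad(k\ge d+3,\ H\in\mathcal H).\tag{4.1}$$

Assume this for all exponents smaller than $d$, and let $g=z^kH$ with $k\ge d+3$. The function $b\mapsto S(g(\cdot-b))$ is of class $C^d$ near $0$. By (2.2) it vanishes at $a_i$ for large $i$.

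Each derivative $\partial^\alpha\bar\partial^\beta g$ with respect to $(z,w)$ has the form $z^{k-|\alpha|}\bar z^{-|\beta|}H'$ with $H'\in\mathcal H$. If $|\alpha|+|\beta|\le d$ and $|\beta|<d$, then $S$ annihilates this derivative by the induction hypothesis. Taylor's formula therefore reduces to
$$S\big((\bar a_i\cdot\bar\partial)^dg\big)=o(|a_i|^d).$$
In the limit we get $S(\partial_{\bar w}^dg)=0$, that is,
$$S(z^k\bar z^{-d}\,\partial_{\bar t}^dH)=0\qquad(k\geq d+3,\ H\in\mathcal H).\tag{4.2}$$
For $d=0$ this is (4.1). Let $d\ge1$.

First consider the distribution $T(\phi)=S(z^k\bar z^{-d}\phi)$ on $\mathbb C$. By (4.2), $\partial_{\bar t}^dT=0$. Replace $\phi$ by its translate $\phi(\cdot-t_1)$. On the part of $M$ where this translate is not zero we have $|z|\le C/|t_1|$. So the gradient of the test function there is $O(|t_1|^{2-k+d})$, which tends to $0$ as $t_1\to\infty$.

Thus each convolution $T*\phi$ tends to $0$ at infinity and is annihilated by $\partial_{\bar t}^d$. Its Fourier transform is supported at the origin, so it is a polynomial, and hence it is zero. So $T=0$. This proves (4.1) for $H=\phi$ and completes the induction in the second case.

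In the first case, consider the open set
$$W=\{(c,t):c\ne0,\ (c,tc)\in D'\}.$$
It is connected, being homeomorphic to $D'\setminus\Lambda$. The expressions $S(z^k\bar z^{-d}\phi/(z-c))$ define a distribution on $W$. It is holomorphic in $c$, and by (4.2) it is annihilated by $\partial_{\bar t}^d$. So it is real analytic. Expanding $1/(z-c)$ in powers of $z$ and using the preceding paragraph, we see that it vanishes for large $|c|$. Hence it vanishes on $W$.

A partition of unity in $t$ and Cauchy's formula in $z$ now give (4.1) for every admissible $H$. ∎

## 5. Proof of Lemma 3.2. The sections that can occur

Choose a polynomial $p$ in $\Theta$, with coefficients in $\mathcal O$, such that $|1-\Theta p|<1/2$ on $Y$. If $\delta$ is small, this inequality persists on $M$ near all points of $K$ with $|t-t_0|\le\delta$ and $\chi=1$. There the functions
$$p_n=p\sum_{i<n}(1-\Theta p)^i$$
converge to $1/\Theta$, so $zp_n\to\bar z$.

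Let $\phi$ be supported in $|t-t_0|<\delta$. By (3.1), $S$ annihilates $z^{3+l}(zp_n)^m\chi\phi$ for all $l,m\ge0$. Since $|\nabla\Theta|\le C/|z|$, these functions converge in $C^1$ near $K$. Hence $S(z^{3+l}\bar z^m\chi\phi)=0$. By the Weierstrass theorem, $S$ vanishes near every point $(z,t_0z)$ with $z\ne0$ and $\chi(z)=1$. So $Y\subset\{0\}$.

For the last statement, note that if $1/z$ can be approximated on $Y$, then so can $1/\bar z=\Theta/z$, and hence so can every continuous function. ∎

We shall use Lemma 3.2 together with the maximality theorem of Wermer [W], in the form given by Royden [Ro]:

*Let $\Omega\subset\mathbb C$ be a domain bounded by finitely many disjoint $C^2$ curves. If $\tau\in C(b\Omega)$ does not extend holomorphically through $\Omega$, then the polynomials in $\tau$ with coefficients holomorphic near $\overline\Omega$ are dense in $C(b\Omega)$.*

If $b\Omega$ is a single curve, the coefficients may be taken to be polynomials. The next proposition describes the domains to which this theorem does not apply when $\tau=\zeta/\bar\zeta$.

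**PROPOSITION 5.1** *Let $\Omega$ be such a domain, with $0\in\Omega$. Suppose that $\zeta/\bar\zeta$ extends from $b\Omega$ to a holomorphic function $\theta_0+\theta_1\zeta+\theta_2\zeta^2+\cdots$ on $\Omega$. Then $|\theta_0|<1$, the number $\theta_2$ is positive, and $b\Omega$ is the Jordan curve*
$$\big|1/\bar\zeta-\theta_0/\zeta-\theta_1\big|^2=(1-|\theta_0|^2)\,\theta_2,\tag{5.1}$$
*which is an ellipse in the variable $1/\zeta$.*

**Proof.** The extension is not constant and has modulus $1$ on $b\Omega$, so $|\theta_0|<1$. The function $R=1/\bar\zeta-\theta_0/\zeta-\theta_1$ extends holomorphically through $\Omega$, as $\theta_2\zeta+\cdots$. Its conjugate on $b\Omega$ extends meromorphically, with only a simple pole at $0$, of residue $1-|\theta_0|^2$.

So $|R|^2$ extends holomorphically. Being real on $b\Omega$, it is constant, and equal to the value of its extension at $0$. Thus $b\Omega$ lies in the set (5.1). This forces the constant to be positive and $b\Omega$ to be the whole curve. ∎

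## 6. Proof of Theorem 1.2 (B), Part 1

Assume that $K\ne\emptyset$ and that $a\in D$ is an accumulation point of $\mathcal E(f)$. In this section we prove the following lemma.

**LEMMA 6.1** *There is a regular real analytic arc $\gamma:I\to D$ such that, for each $s\in I$, all but finitely many lines through $\gamma(s)$ are regular. For each regular line $\{\gamma(s)+\zeta x\}$, the section*
$$\Omega(s,x)=\{\zeta:\gamma(s)+\zeta x\in D\}$$
*is a Jordan domain through which $\zeta/\bar\zeta$ extends holomorphically.*

**Step 1. An arc of weak centres.** For $b\in D$, let $(z,w)$ be the standard coordinates translated to $b$. For $k\ge0$ and $0\le i,l\le N$, consider
$$\int_M f\,\frac{z^{k+1+N-i}w^i\,\bar z^{N-l}\bar w^l}{(|z|^2+|w|^2)^{N+2}}\,(\bar z\,d\bar w-\bar w\,d\bar z)\wedge dz\wedge dw .$$
Up to a constant factor this equals
$$\int_{\mathbb C}\frac{t^i\bar t^l}{(1+|t|^2)^{N+2}}\Big(\int_{b\Omega_t}fz^k\,dz\Big)dA(t).$$
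By the Stone–Weierstrass theorem on the Riemann sphere, $b$ is a weak centre if and only if all these integrals vanish.

The integrals are real analytic in $b$, and they extend to a common complex neighbourhood of $D$. So the weak centres in $D$ form a real analytic set, of which $a$ is not an isolated point. By the curve selection lemma, this set contains a real analytic arc $\gamma(s)$, $0\le s<1$, with $\gamma(0)=a$ and $v(s)=\gamma'(s)\ne0$ for $s>0$.

**Step 2. The moments of $S$ are polynomials.** We work locally in $s>0$. Fix a vector $e$ independent of $v(s)$, and use the coordinates $\gamma(s)+ze+wv(s)$. For $l\in\mathbb Z$ and $j\ge0$, define distributions in $t$ by
$$A_{l,j}(\phi)=S(z^l\Theta^j\phi).$$
By Lemma 3.1, $A_{l,j}=0$ for $l\ge3$. We claim that every $A_{l,j}$ is a polynomial in $t,\bar t$.

Write $v'=\alpha e+\beta v$. At a fixed point of $\mathbb C^2$ we have
$$\partial_sz=-\alpha tz,\qquad \partial_st=-1/z-\beta t+\alpha t^2.$$
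Since $1/\bar z=\Theta/z$, it follows that
$$\partial_sA_{l,j}=\partial_tA_{l-1,j}+\partial_{\bar t}A_{l-1,j+1}+\mathcal DA_{l,j},\tag{6.1}$$
where $\mathcal D$ is a differential operator whose coefficients are polynomials in $t,\bar t$.

Next we show that $A_{l,j}$ decays geometrically in $j$. Put
$$\Xi=\varepsilon z^2(1+|t|^2),\qquad \widetilde\Theta=\Theta-\Xi=\Theta\big(1-\varepsilon(|z|^2+|w|^2)\big).$$
For small $\varepsilon>0$ we have $|\widetilde\Theta|\le\kappa<1$ on $M$. Expand $\Theta^j=(\widetilde\Theta+\Xi)^j$ in the definition of $A_{l,j}$. The terms containing $\Xi^i$ with $l+2i\ge3$ are annihilated by $S$. The number of remaining terms is bounded independently of $j$. Since $1/|z|\le C(1+|t|)$ on $M$, we obtain
$$|A_{l,j}(\phi)|\le C(1+j)^N\kappa^j\,\sup\,(1+|t|)^N(|\phi|+|\nabla\phi|).\tag{6.2}$$
Here $C$ and $N$ depend on $l$ but not on $j$, and the bound is locally uniform in $s$.

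Now use downward induction on $l$. Suppose that all $A_{l,j}$ are polynomials. By (6.2) their degrees are bounded, so the $\partial_sA_{l,j}$ are polynomials too. Taking Fourier transforms in (6.1), we get
$$\widehat A_{l-1,j}=m\,\widehat A_{l-1,j+1}\quad\text{away from the origin},$$
where $m$ is smooth, homogeneous of degree $0$, and of modulus $1$. For $\varphi\in C_c^\infty(\mathbb C\setminus\{0\})$ this gives
$$\widehat A_{l-1,j}(\varphi)=\widehat A_{l-1,j+n}(m^n\varphi)\qquad(n\geq1).$$
Each Schwartz seminorm of $m^n\varphi$ grows at most polynomially in $n$. By (6.2) the right side tends to $0$. So $\widehat A_{l-1,j}$ is supported at the origin, and $A_{l-1,j}$ is a polynomial. This proves the claim.

The functions $z^l\Theta^j$ span a space that contains all polynomials in $1/z$ and $1/\bar z$. This space is therefore dense in $C^1$ on compact subsets of $\mathbb C\setminus\{0\}$.

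If $K$ missed some $L_t$, all the polynomials $A_{l,j}$ would vanish near $t$, hence identically. Then $K$ would lie in the line $\{z=0\}$, contrary to Proposition 2.1. As $K$ is compact, we conclude that *every line through $\gamma(s)$ meets $K$*. Letting $s\to0$, we see that the same is true of every line through $a$.

**Step 3. An open set of elliptic sections.** Apply the first case of Lemma 3.1 at $a$. Choose a regular line $L\ne\Lambda$ through $a$, and let $\Omega$ be the component of $L\cap D$ that contains $a$.

Near the closure of any other component, $1/z$ is holomorphic. By Lemma 3.2, $K$ misses the boundaries of those components. So $K\cap L$ is a nonempty subset of $b\Omega$. By Lemma 3.2 and the maximality theorem, $\Theta$ extends holomorphically through $\Omega$. By Proposition 5.1, $b\Omega$ is a single Jordan curve.

Let $I$ be an interval $(0,s_0)$ with $s_0$ small, and fix $s\in I$. There is a nonempty open set $U$ of values $t$ for which the line $L_t$ through $\gamma(s)$ is close to $L$. For $t\in U$, the nonempty set $K\cap L_t$ lies in a single curve of $M\cap L_t$, close to $b\Omega$.

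By the second case of Lemma 3.2 and the maximality theorem, $\Theta$ extends holomorphically inside that curve. So the curve has the form (5.1). Its coefficients $\theta_0,\theta_1,\theta_2$ are Cauchy integrals over the curve, hence $C^1$ functions of $t$.

**Step 4. All but finitely many sections are elliptic.** Let $e_1,\dots,e_6$ be the monomials of degree at most $2$ in $\operatorname{Re}(1/z)$ and $\operatorname{Im}(1/z)$. By Step 3 there are real $C^1$ functions $p_\nu$ on $U$, with no common zero, such that $\sum p_\nu(t)e_\nu$ vanishes on $M$ near $K\cap\{t\in U\}$.

By Step 2, each distribution $\phi\mapsto S(e_\nu z^l\Theta^j\phi)$ is a polynomial $B_{\nu,l,j}(t)$. Therefore
$$\sum_\nu p_\nu B_{\nu,l,j}=0\qquad\text{for all } l,j\tag{6.3}$$
on $U$. Separating real and imaginary parts, we regard (6.3) as a linear system with real polynomial coefficients. Its $6\times6$ minors vanish on $U$, hence identically. So it has a nonzero solution consisting of real polynomials $p_\nu^*$ without a common factor. These have only finitely many common zeros.

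Put $P=\sum p_\nu^*(t)e_\nu$. Then $S(Pz^l\Theta^j\phi)=0$ for all $l,j,\phi$. By density, $PS=0$ on $\{z\ne0\}$, so $P=0$ on $K\setminus\{z=0\}$.

Discard the line $\{z=0\}$ and the finitely many lines on which $P$ vanishes identically. On each remaining line, $K\cap L_t$ is a nonempty compact subset of a conic in the variable $1/z$. It must surround $z=0$, for otherwise $1/z$ would be a limit of polynomials on it, contrary to Lemma 3.2. Hence the conic is an ellipse and $K\cap L_t$ is all of it.

Outside the discarded lines, these curves form a smooth hypersurface contained in $M$ and transversal to the lines. It separates the union of their interiors, which is bounded, from the union of their exteriors. After the discarded lines are removed, $D$ is still connected and contains points near $\gamma(s)$, while $D'$ is still connected and unbounded. So on each remaining line, $D$ is the interior of the curve and $D'$ is its exterior.

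These lines are therefore regular. By Lemma 3.2 and the maximality theorem, $\Theta$ extends through their sections. By continuity the same holds for any discarded line that happens to be regular. This proves Lemma 6.1. ∎

## 7. Proof of Theorem 1.2 (B), Part 2

Let $\mathcal R$ be the open set of pairs $(s,x)\in I\times(\mathbb C^2\setminus\{0\})$ for which the line $\{\gamma(s)+\zeta x\}$ is regular. On $\mathcal R$, write the extension of $\zeta/\bar\zeta$ as $\sum\theta_m\zeta^m$ and its square as $\sum\vartheta_m\zeta^m$. For every $m\in\mathbb Z$,
$$\theta_m=\frac1{2\pi i}\int_{b\Omega(s,x)}\zeta^{-m}\bar\zeta^{-1}d\zeta,\qquad \vartheta_m=\frac1{2\pi i}\int_{b\Omega(s,x)}\zeta^{1-m}\bar\zeta^{-2}d\zeta .$$
These are $C^1$ functions on $\mathcal R$. They vanish for $m<0$, and $\theta_m(s,\lambda x)=\lambda^{m-1}\bar\lambda\,\theta_m(s,x)$.

Let $\chi_D$ be the characteristic function of $D$. Working locally in $(s,x)$, fix a small $\delta>0$ and put
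$$N[\psi]=\int_{|\zeta|>\delta}\chi_D(\gamma(s)+\zeta x)\,\psi(\zeta)\,dA(\zeta).$$
By Green's formula, up to additive constants,
$$\theta_m=-\tfrac1\pi N[\zeta^{-m}\bar\zeta^{-2}],\qquad \vartheta_m=-\tfrac2\pi N[\zeta^{1-m}\bar\zeta^{-3}].$$
Write $\partial_v=\sum v_i(s)\,\partial/\partial x_i$, and let $\partial_{\bar v}$ be its conjugate. The chain rule gives
$$\partial_sN[\psi]=\partial_vN[\psi/\zeta]+\partial_{\bar v}N[\psi/\bar\zeta]$$
in the sense of distributions. Hence
$$\partial_s\theta_m=\partial_v\theta_{m+1}+\tfrac12\,\partial_{\bar v}\vartheta_{m+1}\quad\text{on }\mathcal R.\tag{7.1}$$
We use this for $m=-1,0,1$. For fixed $s$ we restrict to $x=e+tv$, where $\partial_v=\partial_t$ and $t$ ranges over the plane with finitely many points removed.

**The coefficient $\theta_0$.** For $m=-1$, equation (7.1) reads
$$\partial_t\theta_0+\theta_0\,\partial_{\bar t}\theta_0=0.$$
The function $(\zeta/\bar\zeta)(1-\varepsilon|\zeta x|^2)=\zeta/\bar\zeta-\varepsilon|x|^2\zeta^2$ also has an extension with value $\theta_0$ at $0$. Taking $\varepsilon$ small, we get $|\theta_0|\le\kappa<1$ with $\kappa$ independent of $x$. Thus $|\partial_t\theta_0|\le\kappa|\partial_{\bar t}\theta_0|$.

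Multiply the Jacobian of $\theta_0$ by $\eta^2$, where $\eta$ is a cutoff function, and integrate by parts. This gives
$$\int\eta^2|\nabla\theta_0|^2\le C\int|\nabla\eta|^2.$$
On a finitely punctured plane we can let $\eta\to1$ with $\int|\nabla\eta|^2\to0$. So $\theta_0(s,e+tv)$ is a constant $c$.

We claim that $c=0$. By homogeneity, $\theta_0(s,v\pm re^{i\varphi}e)=ce^{-2i\varphi}$ for small $r>0$. Consider
$$\chi_D\big(\gamma(s)+\zeta v+r\zeta e^{i\varphi}e\big)+\chi_D\big(\gamma(s)+\zeta v-r\zeta e^{i\varphi}e\big).$$
As $r\to0$, this tends for almost every $(\zeta,\varphi)$ to $2$, $1$ or $0$, according as $\gamma(s)+\zeta v$ lies in $D$, $M$ or $D'$. Indeed, the points of $M$ at which $v$ is not tangent to $M$ correspond to a null set of $\zeta$. At the other points of $M$, the vector $\zeta e^{i\varphi}e$ is transversal to $M$ for all but two values of $\varphi$.

The limit does not depend on $\varphi$. By dominated convergence in the formula for $\theta_0$, neither does $2ce^{-2i\varphi}$. So $c=0$, and $\theta_0=0$ on $\mathcal R$.

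**The coefficient $\theta_1$.** For $m=0$, equation (7.1) now gives $\partial_t\theta_1=0$. The number $\theta_1$ is the value at $0$ of the extension of $1/\bar\zeta$, so $|\theta_1|\le C|x|$. Hence $\bar\theta_1(s,e+tv)$ is an entire function of $t$ of at most linear growth. By homogeneity, $\theta_1(s,x)=\overline{\ell_s(x)}$ for a linear form $\ell_s$. The coefficients of $\ell_s$ are $C^1$ functions of $s$.

**The coefficient $\theta_2$.** For $m=1$ we get
$$\partial_v\theta_2=\partial_s\theta_1-\theta_1\,\partial_{\bar v}\theta_1,$$
and the right side is antilinear in $x$. Since $\theta_2$ is real, $\theta_2(s,e+tv)$ is a linear combination of $1,t,\bar t,|t|^2$. By homogeneity, $\theta_2(s,\cdot)$ is a Hermitian form.

Fix $s$. By (5.1), outside finitely many lines we have
$$D=\{\gamma(s)+x:\ \theta_2(s,x)<|1-\ell_s(x)|^2\}.$$
Since $D$ is bounded, the Hermitian form $\theta_2-|\ell_s|^2$ is positive definite, so the right side is a ball. Both sides are the interiors of their closures, hence they coincide. This proves (B). ∎

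## 8. Completion of the proof of Theorem 1.2

It remains to prove (C). Let $a=0\in M$, and choose $a_i\in\mathcal E(f)$ with $a_i\to0$ and $a_i/|a_i|\to(v_1,v_2)$. As before, $\Lambda$ is the line in this direction.

Near $0$, let $D$ be given by $\operatorname{Im}z>h(\operatorname{Re}z,w)$, where $h$ and $dh$ vanish at $0$. Let $Q$ be the quadratic part of $h$, and put
$$\psi(t)=Q(1,t),\qquad\psi_2(t)=Q(0,t),\qquad u=\frac{\operatorname{Im}z}{|z|^2}=\frac1{2i}\Big(\frac1{\bar z}-\frac1z\Big).$$
As $z\to0$ on $M$ with $t$ bounded,
$$u-\psi(t)\to0.\tag{8.1}$$
Let $C_t=\{(z,tz):\operatorname{Im}z=\psi(t)|z|^2\}$. This is the osculating circle, or straight line, of $M\cap L_t$ at $0$.

**Step 1.** *If $L_{t_0}\ne\Lambda$, then $K\cap L_{t_0}$ is either $C_{t_0}$ or a subset of $\{0\}$.*

Let $H$ be admissible and supported near $t_0$. For small $\delta>0$, the function $1/(z+i\delta)$ is holomorphic on the relevant sections of $\overline D$, and on $M\cap\operatorname{supp}H$ we have $|z+i\delta|\ge c(|z|+\delta)$. By (3.1), $S$ annihilates
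$$z^3u^j\Big(\frac z{z+i\delta}\Big)^jH .$$
By (8.1), $u$ is bounded on $M\cap\operatorname{supp}H$. Also $|\nabla u|\le C/|z|^2$. So the gradients of these functions on $M$ stay bounded as $\delta\to0$, and dominated convergence gives $S(z^3u^jH)=0$. Since $u$ is real and bounded, the Weierstrass theorem yields
$$S(z^3\Psi(u)H)=0\qquad(\Psi\in C^1(\mathbb R)).$$

Take $\Psi$ vanishing near $\psi(t_0)$, and take $\phi$ supported so close to $t_0$ that $\Psi(u)\phi=0$ on $M$ near $0$. Replace $\Psi(u)$ by $u^j\Psi(u)$, put $H=(z+i\delta)^{-l-3}\phi$, and let $\delta\to0$. We get
$$S(\Psi(u)\,u^jz^{-l}\phi)=0\qquad(j,l\ge0).$$
The functions $u^jz^{-l}$ span the polynomials in $1/z$ and $1/\bar z$. So $\Psi(u)S=0$ near $L_{t_0}\setminus\{0\}$. It follows that $K\cap L_{t_0}\subset C_{t_0}$.

On $C_{t_0}$ we have $\Theta=1+2i\psi(t_0)z$. If $K\cap L_{t_0}$ is not all of $C_{t_0}$, its complement in $L_{t_0}$ is connected. By Runge's theorem, $1/\Theta$ is then a limit of polynomials on it, and Lemma 3.2 gives $K\cap L_{t_0}\subset\{0\}$.

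**Step 2.** *Every $C_t$ lies in $K$.*

Let $G=\{t\in\mathbb C:C_t\subset K\}$. Since $M$ is bounded,
$$|\psi(t)|\ge c(1+|t|)\qquad(t\in G)\tag{8.2}$$
for some $c>0$, and $G$ is closed. By Step 1 and Proposition 2.1, $K\setminus\{z=0\}$ is the union of the sets $C_t\setminus\{0\}$ with $t\in G$. For the same reason, $G$ contains a point $t$ with $L_t\ne\Lambda$.

Suppose that $G\ne\mathbb C$. Then its boundary $bG$ contains a point $t_1$ with $\omega=v_2-t_1v_1\ne0$. We first show that for every such point,
$$t_1+\mathbb R\,\omega\subset bG.\tag{8.3}$$

Choose $p=(z_0,t_1z_0)\in C_{t_1}\setminus\{0\}$ close to $0$. On the line through $p$ and $a_i$,
$$t=t_1+\xi_i(1/z-1/z_0),\qquad \xi_i=|a_i|\,(\omega+o(1)).\tag{8.4}$$
For large $i$, this line cuts $M$ transversally in an arc $J_i$ that contains $p$ and passes within $O(|a_i|)$ of the origin. By Proposition 2.2, $J_i\subset K$.

Since $t_1\in bG$, the point $p$ is a limit of points of $M\setminus K$. Applying Proposition 2.2 to the lines that join those points to $a_i$, we see that every point of $J_i$ is also a limit of points of $M\setminus K$.

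For real $r\ne0$, let $q_i(r)$ be the point of $J_i$ with $\operatorname{Re}z=|a_i|/r$. At this point $\operatorname{Im}z=O(|a_i|^2)$, so (8.4) gives $t(q_i(r))\to t_1+r\omega$. For bounded $t$, the set $M\cap L_t$ is a single arc near $0$, and this arc lies on $C_t$ when $t\in G$. Hence $t(q_i(r))\in bG$ for large $i$, locally uniformly in $r$. This proves (8.3).

Now consider the $C^1$ arcs $\{t(q_i(r)):1\le r\le2\}$, which lie in $bG$. On each of them $\psi(t)=u=-\operatorname{Im}(1/z)$, which by (8.4) is a real affine function of $t$. If infinitely many of these arcs were straight, we would get $\psi_2(\omega)=0$ in the limit. Then $\psi$ would be affine on the line (8.3), contradicting (8.2).

So $bG$ contains a $C^1$ arc $t(\tau)$ that is not straight. By (8.3), it contains the image of the map
$$(\tau,r)\mapsto t(\tau)+r\,(v_2-t(\tau)v_1).$$
The partial derivatives of this map are $(1-rv_1)\,t'(\tau)$ and $v_2-t(\tau)v_1$. They are linearly dependent over $\mathbb R$ everywhere only if $v_1$ is real and the arc is tangent to the field $v_2-tv_1$. That would make the arc straight. Hence $bG$ has an interior point, which is impossible for the boundary of a closed set. So $G=\mathbb C$.

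**Step 3.** *The circles $C_t$ fill the boundary of a ball.*

By (8.2), $\psi_2$ is not identically zero. Let $\psi_2(t)\ne0$. The point $(i,iRt)/\psi(Rt)$ lies on $C_{Rt}\subset M$ and tends to $0$ as $R\to+\infty$. Substituting it into $\operatorname{Im}z=h(\operatorname{Re}z,w)$ gives
$$\psi(Rt)=R^2\psi_2(it)+o(R^2).$$
Hence $\psi_2(t)=\psi_2(it)$, so $\psi_2$ is a nonzero multiple of $|t|^2$.

It follows that $|z|^2\psi(w/z)$ is a Hermitian form $\mathcal Q(z,w)$. By (8.2) it is definite. The closure of the union of the circles $C_t$ is the hypersurface $\operatorname{Im}z=\mathcal Q(z,w)$, which bounds a ball. This compact hypersurface lies in the connected hypersurface $M$, so it equals $M$. Thus $D$ is a ball. This proves (C) and completes the proof of Theorem 1.2. ∎

## 9. Higher dimensions

Test sets in $\mathbb C^n$ are defined in the same way. The first part of the following corollary uses Agranovsky's slicing argument, as presented in [G1, Section 9].

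**COROLLARY 9.1** *Let $D\subset\mathbb C^n$, $n\ge2$, be a bounded convex domain.*

*(i) If $bD$ is of class $C^\infty$, then every infinite subset of a complex line that meets $D$ is a test set for $C^\infty(bD)$.*

*(ii) Let $bD$ be of class $C^2$, and let $\Lambda_1,\dots,\Lambda_{n-1}$ be complex lines through a point $c\in D$ with independent directions. Suppose that no complex two-plane containing one of these lines cuts $D$ in a ball. Then every set containing infinitely many points of each $\Lambda_i$ is a test set for $C(bD)$.*

**Proof.** (i) Let $\Lambda$ be the line. For each two-plane $\Pi\supset\Lambda$, the function $f$ extends holomorphically through $\Pi\cap D$. This follows from Theorem 1.1 if the section is not a ball, and from [G1, Theorem 1.2] if it is. The extensions agree on $\Lambda\cap D$, so they define a function $F$ on $D$ that is holomorphic on every line meeting $\Lambda\cap D$.

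Take distinct points $c,c'\in\Lambda\cap D$. The Cauchy integrals along the lines through $c'$ show that $F$ is smooth near $c$. By Forelli's theorem [Ru, Theorem 4.4.5], $F$ is holomorphic near $c$. By Hartogs' lemma along the lines through $c$, it is holomorphic on $D$.

(ii) By Theorem 1.1, $f$ extends through every two-plane that contains some $\Lambda_i$. So it extends along all lines through $c$, to a bounded continuous function $F$ on $\overline D\setminus\{c\}$ that is holomorphic on each of these planes.

Let $v_i$ be the direction of $\Lambda_i$, and complete these vectors to a basis by a vector $e$. Off the hyperplane spanned by the lines, use the coordinates $c+\zeta(e+\sum t_iv_i)$. Then $F$ is holomorphic in $(\zeta,t_i)$ for each $i$, hence holomorphic. Being bounded, it extends across the hyperplane. ∎

## 10. An open question

The points in Example 1.2 lie outside the domain. We do not know whether arbitrarily many can lie inside.

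**QUESTION 10.1** *Let $D\subset\mathbb C^2$ be a bounded domain with connected smooth boundary that is not a ball. Is there a number $N$ such that every set of $N$ points of $D$ is a test set for $C(bD)$?*

The analogue of Theorem 1.1 for infinite sets in general position in $\mathbb C^n$, $n\ge3$, also remains open.
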